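\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the List Coloring Threshold for $K_n \square K_{a,b}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider list colorings of the Cartesian product of the complete graph $K_n$ with the complete bipartite graph $K_{a,b}$. Kaul, Marciaga, and Mudrock proved that this product has list chromatic number $n+a$ exactly when $b \geq ((n+a-1)!/(a-1)!)^a$. Their proof uses a weighted count of partial colorings, Karamata's inequality, and numerical estimates over several ranges of the parameters. We give a short, self-contained proof that needs none of these. It identifies a family of partial colorings, no two of which can be blocked by the same copy of $K_n$, and counts this family by one induction on systems of distinct representatives.
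\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and terms not defined here can be found in West~\cite{W01}. We write $\N$ for the set of positive integers and $[k]$ for $\{1,\dots,k\}$. A \emph{family} is a finite sequence of finite sets, so different members of a family may be equal as sets. A \emph{system of distinct representatives} (SDR) of a family chooses one element from each member, with no element chosen twice. The only outside result used in our proof is Hall's Theorem~\cite{H35}: if a family has no SDR, then for some $k \in \N$ it has $k$ members whose union has fewer than $k$ elements.

\subsection{List Coloring and Cartesian Products}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. A \emph{$k$-assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colors, called its \emph{list}. A \emph{proper $L$-coloring} selects a color from each list so that adjacent vertices get different colors, and $G$ is \emph{$L$-colorable} if it has such a coloring. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ for which $G$ is $L$-colorable for all $k$-assignments $L$.

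The \emph{Cartesian product} $G \square G'$ has vertex set $V(G) \times V(G')$, and two of its vertices are adjacent when they agree in one coordinate and are adjacent in the other. Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf studied list colorings of these products. For a complete bipartite factor, their results give the following.

\begin{thm}[\cite{BJ06}]\label{thm: BJKM}
Every graph $G$ satisfies $\chi_\ell(G \square K_{a,b}) \leq \chi_\ell(G)+a$, with equality when $b \geq (\chi_\ell(G)+a-1)^{a|V(G)|}$.
\end{thm}

As in~\cite{KM19}, the least $b$ for which equality holds is denoted $f_a(G)$.

\subsection{Bounds from the List Color Function}

The \emph{list color function} $P_\ell(G,k)$ is the least number of proper $L$-colorings of $G$ over all $k$-assignments $L$. For example, greedy coloring shows that $P_\ell(K_n,n+a-1)=(n+a-1)!/(a-1)!$. A vertex-critical graph $G$ is \emph{strongly chromatic-choosable}~\cite{KM18} if it is $L$-colorable for every $(\chi(G)-1)$-assignment $L$ whose lists are not all equal. Complete graphs have this property. Kaul and Mudrock related these notions to $f_a$.

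\begin{thm}[\cite{KM19}]\label{thm: KM}
For every graph $G$ and $a \in \N$, we have $f_a(G) \leq P_\ell(G,\chi_\ell(G)+a-1)^a$. Equality holds if $G$ is strongly chromatic-choosable and $\chi(G)>a$.
\end{thm}

\subsection{Motivation and Main Result}

Theorem~\ref{thm: KM} determines $f_a(K_n)$ for $n>a$, and Kaul and Mudrock~\cite{KM19} asked whether the same formula holds for all $n$ and $a$. Kaul, Marciaga, and Mudrock~\cite{KMM26} showed that it does. Both papers first color the $a$ copies of $K_n$ on one side of the product, and then ask how many of these partial colorings a single copy on the other side can block. In the essential case, the answer is at most one if $n>a$, but it can be $2^{n-1}$ if $n \leq a$. The proof in~\cite{KMM26} therefore gives weight $1$ to the partial colorings that use no color $n$ times and weight $2^{1-n}$ to the others. It bounds the total weight by means of an auxiliary graph, the Karamata and AM-GM inequalities, and separate analytic estimates for $n=2$, $n=3$, and $n \geq 4$.

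We instead find enough partial colorings, which we call tame, such that each copy of $K_n$ blocks at most one of them. No weights are needed, and the relative size of $n$ and $a$ plays no role. The new idea is to exempt one prescribed color at each of $a$ vertices from a rule against repeated colors.

In Subsection~\ref{tools} we reprove two basic facts from~\cite{KM19}, define tame colorings, and show that no two are blocked by the same copy of $K_n$. This last step is a variant of a lemma in~\cite{KMM26} about colorings that use no color $n$ times. The idea of restricting repetitions over just two vertices of $K_n$ also appears there. In Subsection~\ref{count} we count tame colorings with an induction of the kind used by Rosenfeld~\cite{R20} and by Wanless and Wood~\cite{WW22}. The way its hypothesis passes from a deleted set to a neighboring set is familiar from the bound of Heilmann and Lieb~\cite{HL72} on the roots of the matching polynomial. In Subsection~\ref{main} we deduce the full theorem, without using Theorem~\ref{thm: BJKM} or Theorem~\ref{thm: KM}.

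\begin{thm}[\cite{KMM26}]\label{thm: complete}
Let $n,a,b \in \N$. Then $\chi_\ell(K_n \square K_{a,b})=n+a$ if and only if $b \geq \left(\frac{(n+a-1)!}{(a-1)!}\right)^a$. In particular, $f_a(K_n)=\left(\frac{(n+a-1)!}{(a-1)!}\right)^a$.
\end{thm}

The case $n=1$ is the folklore result that $a^a$ is the least $b$ with $\chi_\ell(K_{a,b})=a+1$.

\section{Proof of Theorem~\ref{thm: complete}}

We fix the following notation. Let $H=K_n \square K_{a,b}$, where $K_n$ has vertices $v_1,\dots,v_n$ and $K_{a,b}$ has partite sets $X=\{x_1,\dots,x_a\}$ and $Y=\{y_1,\dots,y_b\}$. Put
\[
m=n+a-1 \qquad\text{and}\qquad t=m(m-1)\cdots(m-n+1)=\frac{(n+a-1)!}{(a-1)!}.
\]
For $u \in X \cup Y$, let $H_u$ be the copy of $K_n$ on the vertices with second coordinate $u$. Let $H_X$ be the union of $H_{x_1},\dots,H_{x_a}$. We picture $H_X$ as an array with $(v_i,x_j)$ in row $i$ and column $j$. Its columns are cliques, and no edge joins two different columns.

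Let $L$ be an $m$-assignment for $H$. For a proper $L$-coloring $c$ of $H_X$, the set of colors used in row $i$ is
\[
R_i(c)=\{c(v_i,x_j) : j \in [a]\}.
\]
Following~\cite{KM19}, we call $c$ \emph{bad for $H_y$}, where $y \in Y$, if $c$ cannot be properly extended to $H_y$ from the lists. Equivalently, the $n$ sets $L(v_i,y)-R_i(c)$ have no SDR. There are no edges between $H_y$ and $H_{y'}$ for distinct $y,y' \in Y$. Hence, if $H$ is not $L$-colorable, every proper $L$-coloring of $H_X$ is bad for some $H_y$.

\subsection{Bad Colorings and Tame Colorings}\label{tools}

The first two lemmas come from the arguments in~\cite{KM19}.

\begin{lem}\label{lem: bad}
If $c$ is bad for $H_y$, then there is a set $K$ of $n-1$ colors such that $L(v_i,y)$ is the disjoint union of $K$ and $R_i(c)$ for each $i \in [n]$. In particular, $|R_i(c)|=a$ for each $i \in [n]$.
\end{lem}

\begin{proof}
Each set $L(v_i,y)-R_i(c)$ has at least $m-a=n-1$ elements, so Hall's condition can fail only for all $n$ of these sets together. Their union therefore has at most $n-1$ elements, and they all equal one set $K$ of size $n-1$. Thus $R_i(c)$, which has at most $a$ elements, contains exactly $a$ elements of $L(v_i,y)$. The lemma follows.
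\end{proof}

\begin{lem}\label{lem: disjoint}
If $H$ is not $L$-colorable, then for each $i \in [n]$ the $a$ lists in row $i$ of $H_X$ are pairwise disjoint.
\end{lem}

\begin{proof}
Suppose two lists in row $i$ share a color. Use it on both vertices, and complete each column greedily, which is possible since $m \geq n$. The resulting coloring $c$ of $H_X$ has $|R_i(c)|<a$. By Lemma~\ref{lem: bad}, it is bad for no $H_y$, so $H$ is $L$-colorable.
\end{proof}

Until the end of Subsection~\ref{count}, assume that $n \geq 2$ and that the lists in each row of $H_X$ are pairwise disjoint. For $j \in [a]$, let
\[
A_j=L(v_1,x_j) \qquad\text{and}\qquad B_j=L(v_2,x_j).
\]
Fix a color $z_j \in A_j$, choosing it outside $B_j$ whenever $A_j \neq B_j$. This can be done because $|A_j|=|B_j|$.

\begin{defin}
A proper $L$-coloring $c$ of $H_X$ is \emph{tame} if, for each $j \in [a]$,
\[
c(v_1,x_j) \notin R_2(c) \qquad\text{or}\qquad c(v_1,x_j)=z_j.
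\]
\end{defin}

\begin{lem}\label{lem: unique}
For each $y \in Y$, at most one tame coloring is bad for $H_y$.
\end{lem}

\begin{proof}
Suppose $c$ is tame and bad for $H_y$, and let $K$ be as in Lemma~\ref{lem: bad}. We recover $c$ from the lists on $H_y$. By that lemma,
\[
L(v_1,y)-L(v_2,y)=R_1(c)-R_2(c).
\]
The only element of $R_1(c)$ in $A_j$ is $c(v_1,x_j)$. So, if $L(v_1,y)-L(v_2,y)$ meets $A_j$, then their unique common element is $c(v_1,x_j)$. If it does not, then $c(v_1,x_j) \in R_2(c)$, and tameness gives $c(v_1,x_j)=z_j$.

This determines $R_1(c)$, hence $K=L(v_1,y)-R_1(c)$, and hence $R_i(c)=L(v_i,y)-K$ for every $i \in [n]$. Finally, $c(v_i,x_j)$ is the unique element of $R_i(c) \cap L(v_i,x_j)$.
\end{proof}

\subsection{Counting Lemmas}\label{count}

Our goal is now to find $t^a$ tame colorings. Let $N(\mathcal{F})$ be the number of SDRs of a family $\mathcal{F}$, where the empty family has one SDR. We write $\mathcal{F}-S$ for the family obtained by deleting the member $S$. An element of $S$ is \emph{private} if it lies in no other member of the family.

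\begin{lem}\label{lem: sdr}
Let $\mathcal{F}$ be a family of sets of size $m \geq 2$ in which no element lies in more than two members. If a member $S$ has a private element, then
\[
N(\mathcal{F}) \geq (m-1)\,N(\mathcal{F}-S).
\]
\end{lem}

\begin{proof}
We use induction on the number of members. If $S$ is the only member, the claim is $m \geq m-1$. Otherwise, let $\mathcal{G}=\mathcal{F}-S$, and for $q \in S$ let $N_q$ be the number of SDRs of $\mathcal{G}$ that use $q$.

If $q$ is private in $\mathcal{F}$, then $N_q=0$. If not, then $q$ lies in exactly one member $T$ of $\mathcal{G}$, so it is a private element of $T$ in $\mathcal{G}$. An SDR of $\mathcal{G}$ can use $q$ only to represent $T$. Together with the induction hypothesis, this gives
\[
N_q \leq N(\mathcal{G}-T) \leq \frac{N(\mathcal{G})}{m-1}.
\]
At most $m-1$ elements of $S$ are of this second kind, so $\sum_{q \in S} N_q \leq N(\mathcal{G})$. Counting the SDRs of $\mathcal{F}$ according to the representative of $S$, we obtain
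\[
N(\mathcal{F})=\sum_{q \in S}\bigl(N(\mathcal{G})-N_q\bigr) \geq (m-1)\,N(\mathcal{G}). \qedhere
\]
\end{proof}

The exempt colors $z_j$ supply the private elements needed to apply Lemma~\ref{lem: sdr}.

\begin{lem}\label{lem: many}
There are at least $t^a$ tame colorings.
\end{lem}

\begin{proof}
If $A_j \neq B_j$, form $A_j^*$ from $A_j$ by replacing $z_j$ with a new symbol $z_j^*$ that is used nowhere else. If $A_j=B_j$, let $A_j^*=A_j$. For $0 \leq j \leq a$, consider the family
\[
\mathcal{F}_j=(B_1,\dots,B_a,A_1^*,\dots,A_j^*).
\]
The sets $B_1,\dots,B_a$ are pairwise disjoint, and so are $A_1^*,\dots,A_a^*$. Thus $N(\mathcal{F}_0)=m^a$, and no element lies in more than two members of $\mathcal{F}_j$.

We claim that $N(\mathcal{F}_j) \geq (m-1)N(\mathcal{F}_{j-1})$ for each $j \in [a]$. If $A_j \neq B_j$, then $z_j^*$ is private and Lemma~\ref{lem: sdr} applies. If $A_j=B_j$, then $A_j^*$ equals $B_j$ and meets no other member of $\mathcal{F}_{j-1}$, so each SDR of $\mathcal{F}_{j-1}$ extends in exactly $m-1$ ways. This proves the claim, and hence $N(\mathcal{F}_a) \geq m^a(m-1)^a$.

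Given an SDR of $\mathcal{F}_a$, color $(v_2,x_j)$ with the representative of $B_j$, and color $(v_1,x_j)$ with the representative of $A_j^*$, reading $z_j^*$ as $z_j$. Different SDRs give different $L$-colorings of the first two rows. Since the representatives are distinct, the color of $(v_1,x_j)$ can appear in row $2$ only if $A_j^*$ is represented by $z_j^*$. In that case the color is $z_j$, and it differs from the color of $(v_2,x_j)$ because $z_j \notin B_j$. So the first two rows are properly colored, and every extension to a proper $L$-coloring of $H_X$ is tame.

Now color the remaining rows, if any, greedily and in order. Each vertex in row $i$ has at least $m-i+1$ available colors. The number of tame colorings is therefore at least
\[
m^a(m-1)^a\prod_{i=3}^{n}(m-i+1)^a=t^a. \qedhere
\]
\end{proof}

The exempt colors cannot be dropped. For $n=a=2$, take $A_1=\{1,2,3\}$, $A_2=\{4,5,6\}$, $B_1=\{1,2,4\}$, and $B_2=\{3,5,6\}$. Then $t^a=36$, but only $32$ colorings $c$ have $R_1(c) \cap R_2(c)=\emptyset$.

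\subsection{Completing the Proof of Theorem~\ref{thm: complete}}\label{main}

We restate the theorem and combine the lemmas. The list assignment used below for $b \geq t^a$ is the one constructed in~\cite{KM19}.

\begin{customthm}{\ref{thm: complete}}
Let $n,a,b \in \N$. Then $\chi_\ell(K_n \square K_{a,b})=n+a$ if and only if $b \geq \left(\frac{(n+a-1)!}{(a-1)!}\right)^a$. In particular, $f_a(K_n)=\left(\frac{(n+a-1)!}{(a-1)!}\right)^a$.
\end{customthm}

\begin{proof}
If we order $V(H)$ with the vertices of $H_X$ first, then each vertex has at most $n-1+a=m$ earlier neighbors. Greedy coloring gives $\chi_\ell(H) \leq m+1=n+a$. It remains to show that $b \geq t^a$ if and only if there is an $m$-assignment $L$ for which $H$ is not $L$-colorable.

Suppose $b \geq t^a$. Take pairwise disjoint sets $K,D_1,\dots,D_a$ with $|K|=n-1$ and $|D_j|=m$ for each $j \in [a]$. Give every vertex of $H_{x_j}$ the list $D_j$. Then $H_X$ has exactly $t^a$ proper colorings from these lists, say $c_1,\dots,c_{t^a}$. For $l \in [t^a]$ and $i \in [n]$, give $(v_i,y_l)$ the list $K \cup R_i(c_l)$, which has size $m$. Give any remaining vertices arbitrary lists of size $m$. An extension of $c_l$ would have to color the $n$-clique $H_{y_l}$ with the $n-1$ colors of $K$. So $H$ has no proper coloring from these lists.

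Conversely, suppose $L$ is an $m$-assignment for which $H$ is not $L$-colorable. Then every proper $L$-coloring of $H_X$ is bad for some $H_y$, and the lists in each row of $H_X$ are pairwise disjoint by Lemma~\ref{lem: disjoint}. If $n=1$, then $H_X$ has $a^a=t^a$ proper $L$-colorings. One that is bad for $H_y$ uses exactly the colors of $L(v_1,y)$ by Lemma~\ref{lem: bad}, so it is determined by $y$. If $n \geq 2$, then there are at least $t^a$ tame colorings by Lemma~\ref{lem: many}, and at most one of them is bad for each $H_y$ by Lemma~\ref{lem: unique}. In both cases, $b \geq t^a$.
\end{proof}

\end{document}
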